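\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\YP}{Y_{\Pi_n}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\vspace{0.3cm}}

\begin{document}

\title[Abelianizing the permutation action via a single coordinate]
{Abelianizing the real permutation action:\\ a proof via a single coordinate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

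This note is concerned with the action of the symmetric group $\Ss_n$ on
$\YP$, the maximal De~Concini-Procesi model \cite{DP} of the real braid
arrangement. Feichtner \& Kozlov \cite[Thm.~7.1]{FK1} proved that every
stabilizer of this action is isomorphic to $\Z_2^h$ with
$h\leq\lfloor n/2\rfloor$. We deduce their theorem, including the bound,
directly from the definition of the model.

A point of $\YP$ has a coordinate for each intersection $G$ of braid
hyperplanes, namely a line in $G^\perp$. To see that a permutation $\sigma$
with $\sigma^2\neq\id$ moves the point, it is enough to look at one of these
coordinates, the one indexed by $G=\Fix(\sigma^2)$: the space $G^\perp$ is
$\sigma$-invariant, but contains no $\sigma$-invariant line. Hence all
elements of a stabilizer square to the identity, and a standard orbit count
bounds the rank.

Abelianizations by blowups were studied over the complex numbers by
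Batyrev~\cite{B}, by Ulyanov~\cite{U} for permutation actions, and by
Borisov \& Gunnells~\cite{BG}. The proof of the real theorem in \cite{FK1}
encodes a point of the model by a vector and a recursively constructed
sequence of lines, justifies this by taking limits in Grassmannians, and
writes the stabilizer as an intersection of stabilizers of these data. The
intersection is then analyzed by means of diagrams over families of cubes.
The shortest earlier proof known to us is due to the same authors
\cite[Thms.~3.1, 4.1]{FK2} and covers all finite linear actions. It
dispenses with the diagrams. However, it imports the encoding and the
stabilizer formula from \cite{FK1}, runs an induction along the encoding, and
does not address the bound $\lfloor n/2\rfloor$.

Two of our ingredients appear in this earlier work. The space
$\Fix(\sigma^2)$ is the span of the $\sigma$-invariant lines, denoted
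$L(\langle\sigma\rangle)$ in \cite{FK2}. In the complex setting, the absence
of fixed points on the projectivized normal space to such a span is one step
of an induction over blowups in \cite[proof of Thm.~2.2]{BG}. Our
contribution is the observation that, once the coordinate is chosen according
to the permutation instead of the point, this step suffices. No encoding,
limit, or induction is needed. In fact, we use no relation among the
coordinates at all, so the theorem holds on the entire product space in which
$\YP$ is embedded.

The note is organized as follows. Section~\ref{sect_model} recalls the
definitions. In Section~\ref{sect_fix} we look at two small examples and then
give the one-coordinate argument. In Section~\ref{sect_stab} we count orbits
and obtain the theorem; as a complement, we show that all ranks it allows do
occur.

\section{The arrangement model and its group action}\label{sect_model}

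\subsection{The braid arrangement}

Let $n\geq2$. The group $\Ss_n$ acts on $\R^n$ by
$\sigma(e_i)=e_{\sigma(i)}$, and this restricts to an orthogonal action on
\[
   V\,=\,\{\,x\in\R^n\,|\,x_1+\dots+x_n=0\,\}\,.
\]
Fixed spaces and orthogonal complements will be taken in~$V$. The {\bf braid
arrangement} consists of the hyperplanes $H_{i,j}=\{x\in V\,|\,x_i=x_j\}$,
$i\neq j$. Write $\MM$ for the complement of their union, and $\GG$ for the
set of all intersections of one or more of them. Thus $\GG$ is the maximal
building set $\Pi_n\setminus\{\hat0\}$. For $\tau\in\Ss_n$, $\tau\neq\id$, we
have
\begin{equation}\label{eq_fix}
   \Fix(\tau)\,=\,\bigcap_{i:\,\tau(i)\neq i}H_{i,\tau(i)}\,\in\,\GG\,.
\end{equation}

\subsection{The model $\YP$}

For $G\in\GG$, identify $V/G$ with $G^\perp$ through the orthogonal
projection $p_G:V\to G^\perp$, and set
\[
   P\,:=\,V\times\prod_{G\in\GG}\PP(G^\perp)\,.
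\]
A point of $P$ is a tuple $\omega=(x,(\omega_G)_{G\in\GG})$, where $x\in V$
and $\omega_G$ is a line in~$G^\perp$. By definition, the {\bf arrangement
model} $\YP$ is the closure of the image of
\[
   \Phi:\ \MM\longrightarrow P\,,\qquad
   x\longmapsto\big(x,(\langle p_G(x)\rangle)_{G\in\GG}\big)\,,
\]
where the brackets denote linear span. A permutation $\sigma$ acts on $P$ by
sending the first coordinate $x$ to $\sigma(x)$, and by
\begin{equation}\label{eq_act}
   (\sigma\omega)_{\sigma(G)}\,=\,\sigma(\omega_G)\,,
   \qquad\mbox{for }G\in\GG\,.
\end{equation}
Since $\sigma\circ p_G=p_{\sigma(G)}\circ\sigma$, the map $\Phi$ is
equivariant, and the action restricts to~$\YP$. This is the action considered
in \cite[2.3, 3.1]{FK1}, up to replacing $\sigma$ by $\sigma^{-1}$, which
does not affect stabilizers.

\section{Permutations with a fixed point}\label{sect_fix}

\subsection{Two examples}

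For $n=3$, the cycle $(1,2,3)$ rotates the plane $V=\{0\}^\perp$ by a third
of a turn. It therefore changes the coordinate $\omega_{\{0\}}$ of every
$\omega\in P$.

For $n=4$, the cycle $\sigma=(1,3,2,4)$ preserves the line
$\langle(1,1,-1,-1)\rangle$, so it need not change $\omega_{\{0\}}$. Consider
instead $G=H_{1,2}\cap H_{3,4}$, the fixed space of $\sigma^2=(1,2)(3,4)$.
The plane $G^\perp$ is spanned by $e_1-e_2$ and $e_3-e_4$, and $\sigma$
rotates it by a quarter turn. So $\sigma$ always changes $\omega_G$.

\subsection{The coordinate indexed by $\Fix(\sigma^2)$}

The same choice works in general.

\begin{prop}\label{prop_square}
If $\sigma\in\Ss_n$ fixes a point $\omega\in P$, then $\sigma^2=\id$.
\end{prop}

\begin{pf}
Suppose $\sigma^2\neq\id$. Then $G:=\Fix(\sigma^2)$ belongs to $\GG$
by~\eqref{eq_fix}. As $\sigma$ commutes with $\sigma^2$, we have
$\sigma(G)=G$, so \eqref{eq_act} gives $\sigma(\omega_G)=\omega_G$. Let $v$
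span the real line $\omega_G\subseteq G^\perp$. Since $\sigma$ preserves
lengths, $\sigma(v)=\pm v$, and hence $\sigma^2(v)=v$. Thus
$v\in G\cap G^\perp=\{0\}$, a contradiction.
\end{pf}

\begin{rem}
The argument applies unchanged to a finite group $\Gamma$ of orthogonal maps
of any Euclidean space, provided that $\GG$ is a finite $\Gamma$-invariant
family of proper subspaces containing $\Fix(\gamma^2)$ for each
$\gamma\in\Gamma$ with $\gamma^2\neq\id$. In particular, $V$ may be replaced
by $\R^n$. Since
$\Fix(\gamma^2)=\ker(\gamma-\id)\oplus\ker(\gamma+\id)
=L(\langle\gamma\rangle)$, it also reproves \cite[Thm.~3.1]{FK2}.
\end{rem}

\section{Stabilizers on the model $\YP$}\label{sect_stab}

\subsection{The isomorphism type of a stabilizer}

The following lemma is well known; see \cite{KP} for a much more general
result. We include the usual proof, whose last inequality also concludes the
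argument in~\cite{FK1}.

\begin{lm}\label{lm_rank}
Let $A$ be a subgroup of $\Ss_n$ with $\sigma^2=\id$ for all $\sigma\in A$.
Then $A\cong\Z_2^h$ for some $0\leq h\leq\lfloor n/2\rfloor$.
\end{lm}

\begin{pf}
For $\sigma,\tau\in A$ we have $\sigma\tau=(\sigma\tau)^{-1}=\tau\sigma$. So
$A$ is a vector space over $\F_2$, say $A\cong\Z_2^h$. The sizes of its
orbits on $\{1,\dots,n\}$ divide $2^h$; call them $2^{k_1},\dots,2^{k_r}$.
Choose one point in each orbit. Since $\sigma(\tau(i))=\tau(\sigma(i))$ for
all $\tau\in A$, an element $\sigma\in A$ is determined by its values at the
chosen points. Hence $2^h\leq2^{k_1}\cdots2^{k_r}$. As $2k\leq2^k$ for every
integer $k\geq0$, we get
$2h\leq 2k_1+\dots+2k_r\leq2^{k_1}+\dots+2^{k_r}=n$.
\end{pf}

\begin{thm}\label{thm_main}
For every $\omega\in\YP$, and more generally for every $\omega\in P$, the
stabilizer of $\omega$ in $\Ss_n$ satisfies
\[
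   \stab(\omega)\,\cong\,\Z_2^h\,,\qquad
   \mbox{with }\,0\leq h\leq\lfloor n/2\rfloor\,.
\]
\end{thm}

\begin{pf}
By Proposition~\ref{prop_square}, Lemma~\ref{lm_rank} applies to
$A=\stab(\omega)$.
\end{pf}

\subsection{All ranks occur}

The proof of the theorem is complete, and we close with a converse. It is a
real counterpart of the familiar fact that fixed points of finite abelian
groups lift through blowups, cf.\ \cite[Lemma~9.4]{RY}.

\begin{prop}
Let $A\subseteq\Ss_n$ be an elementary abelian $2$-group that fixes $x\in V$.
Then $A$ fixes a point of $\YP$ with first coordinate~$x$. In particular, for
each $0\leq h\leq\lfloor n/2\rfloor$, some point of $\YP$ has stabilizer
isomorphic to~$\Z_2^h$.
\end{prop}

\begin{pf}
Commuting involutions are simultaneously diagonalizable, so $V$ has a basis
$v_1,\dots,v_{n-1}$ with $\sigma(v_i)=\pm v_i$ for all $\sigma\in A$. Put
$v_0:=x$ and $c(s):=\sum_{i=0}^{n-1}s^iv_i$. For $G\in\GG$, let $j(G)$ be the
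least index $j$ with $v_j\notin G$. Then
\[
   \lim_{s\to0}\,s^{-j(G)}\,p_G(c(s))\,=\,p_G(v_{j(G)})\,\neq\,0\,.
\]
Hence $c(s)\in\MM$ for small $s\neq0$, and $\Phi(c(s))$ converges to
\[
   \omega\,:=\,\big(x,(\langle p_G(v_{j(G)})\rangle)_{G\in\GG}\big)
   \,\in\,\YP\,.
\]
Any $\sigma\in A$ fixes $x$ and changes each $v_i$ at most by a sign.
Therefore $j(\sigma(G))=j(G)$ and $\sigma(\omega_G)=\omega_{\sigma(G)}$ for
all $G$, so $\sigma$ fixes~$\omega$.

For the last claim, choose $x\in V$ such that the only equalities among its
coordinates are $x_{2i-1}=x_{2i}$, $1\leq i\leq h$, and take
$A=\stab(x)\cong\Z_2^h$. The point just constructed satisfies
$A\subseteq\stab(\omega)\subseteq\stab(x)=A$.
\end{pf}

\begin{thebibliography}{FK2}

\bibitem[B]{B}
V.\,V.~Batyrev, {\em Canonical abelianization of finite group actions},
preprint, 2000; arXiv:math/0009043.

\bibitem[BG]{BG}
L.\,A.~Borisov, P.\,E.~Gunnells, {\em Wonderful blowups associated to group
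actions}, Selecta Math. (N.S.) {\bf 8} (2002), 373--379; numbering as in
arXiv:math/0009051.

\bibitem[DP]{DP}
C.~De~Concini, C.~Procesi, {\em Wonderful models of subspace arrangements},
Selecta Math. (N.S.) {\bf 1} (1995), 459--494.

\bibitem[FK1]{FK1}
E.\,M.~Feichtner, D.\,N.~Kozlov, {\em Abelianizing the real permutation
action via blowups}, Int. Math. Res. Not. {\bf 2003}, no.~32, 1755--1784;
numbering as in arXiv:math/0305145.

\bibitem[FK2]{FK2}
E.\,M.~Feichtner, D.\,N.~Kozlov, {\em A desingularization of real
differentiable actions of finite groups}, Int. Math. Res. Not. {\bf 2005},
no.~15, 881--898; numbering as in arXiv:math/0309280.

\bibitem[KP]{KP}
L.\,G.~Kov\'acs, C.\,E.~Praeger, {\em Finite permutation groups with large
abelian quotients}, Pacific J. Math. {\bf 136} (1989), 283--292.

\bibitem[RY]{RY}
Z.~Reichstein, B.~Youssin, {\em Splitting fields of $G$-varieties}, Pacific
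J. Math. {\bf 200} (2001), 207--249; numbering as in arXiv:math/9910034.

\bibitem[U]{U}
A.\,P.~Ulyanov, {\em Polydiagonal compactification of configuration spaces},
J. Algebraic Geom. {\bf 11} (2002), 129--159.

\end{thebibliography}

\end{document}
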